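\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\DMR}{{\mathcal{DMR}}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\fa}{{\mathfrak a}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\begin{document}
\title{When does the dual complex of a singularity collapse?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(0\in X)$ be a normal, isolated singularity over $\C$ such that $K_X$ is $\Q$-Cartier. Consider resolutions $p:Y\to X$ whose fiber $E$ over $0$ is a simple normal crossing divisor. De~Fernex, Koll\'ar and Xu proved that the dual complexes $\D(E)$ are all simple-homotopy equivalent to a distinguished polyhedron $\DMR(0\in X)$. This is the dual complex of any dlt modification of $X$, or a point if $X$ is klt.

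Their strongest conclusion \cite[Thm.1.3]{dFKX} is that $\D(E)$ \emph{collapses} to $\DMR(0\in X)$. It assumes that $p$ is projective, that $X$ is $\Q$-factorial and that $p$ is an isomorphism over $X\setminus\{0\}$. They left open whether these assumptions are needed, and whether a klt singularity can have a resolution with a non-collapsible dual complex.

We drop the last two assumptions and determine how much of the collapse survives. The loss is measured by the number
$$
\delta(0\in X):=\max\dim u^{-1}(0),
$$
where $u:U\to X$ runs through the birational morphisms that contract no divisor. Here $U$ is normal and quasi-projective, and $u$ need not be proper. Clearly $\delta(0\in X)\leq\dim X-2$. If $X$ is $\Q$-factorial then $\delta(0\in X)=0$, by the purity of the exceptional set \cite[2.63]{KM}.

\begin{thm}\label{main}
Let $(0\in X)$ be a normal, isolated singularity of dimension $n\geq2$ such that $K_X$ is $\Q$-Cartier. Let $p:Y\to X$ be a projective, birational morphism such that $E:=\supp p^{-1}(0)$ is a divisor and $(Y,E)$ is dlt. Set $d:=\delta(0\in X)$ if $p$ is an isomorphism over $X\setminus\{0\}$, and $d:=n-2$ otherwise.
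\begin{enumerate}
\item $\D(E)$ collapses to a complex obtained from $\DMR(0\in X)$ by attaching cells of dimension $\leq d$.
\item If $d\leq1$, for instance if $n\leq3$, then $\D(E)$ collapses to $\DMR(0\in X)$.
\item Assume that $\fa\cdot\OO_Y$ is invertible for some $\mathfrak m_0$-primary ideal $\fa$. If $X$ is not klt, or if $X$ is $\Q$-factorial, then $\D(E)$ collapses to $\DMR(0\in X)$. In the remaining case $\D(E)$ collapses to a complex that is PL homeomorphic to a collapsible one.
\end{enumerate}
\end{thm}

The case $d=0$ contains \cite[Thm.1.3]{dFKX}. Part (3) applies, in every dimension, to all projective log resolutions of the maximal ideal.

One would like to conclude that $\D(E)$ always collapses to $\DMR(0\in X)$. This is false in every dimension not covered by (\ref{main}.2). Neither of the two assumptions can simply be omitted, and the bound $n-2$ in (\ref{main}.1) is attained.

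\begin{thm}\label{sharp}
For every $n\geq4$ there are projective, birational morphisms $p:Y\to X$ of $n$-dimensional varieties, with $Y$ smooth and $E=\supp p^{-1}(0)$ a simple normal crossing divisor, such that $\DMR(0\in X)$ is a point but no subdivision of $\D(E)$ collapses to a complex of dimension $<n-2$. One can arrange either of the following.
\begin{enumerate}
\item $(0\in X)$ is an isolated, Gorenstein, terminal, toric singularity and $p$ is an isomorphism over $X\setminus\{0\}$.
\item $X=\C^n$.
\end{enumerate}
\end{thm}

Both examples come from a general statement about embedded resolutions of smooth subvarieties.

\begin{thm}\label{smooth}
Let $V$ be a smooth, quasi-projective variety and $P\subset V$ a smooth, irreducible, closed subvariety of dimension $m\geq2$ and codimension $k\geq2$. Then there is a projective, birational morphism $q:Y\to V$ such that
\begin{enumerate}
\item $Y$ is smooth and $q$ is an isomorphism over $V\setminus P$,
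\item $E:=\supp q^{-1}(P)$ is a simple normal crossing divisor, and
\item $\D(E)$ is contractible, but none of its subdivisions collapses to a complex of dimension $<m$.
\end{enumerate}
\end{thm}

Two questions are not settled here. We do not know whether projectivity is needed in \cite[Thm.1.3]{dFKX}, nor whether $\D(E)$ itself is collapsible in the last case of (\ref{main}.3).

\medskip

{\it History.} The homotopy invariance of $\D(E)$ is due to \cite{Ste,Thu,ABW,Pay}. The method of following the dual complex through an MMP is taken from \cite{dFKX}.

Koll\'ar \cite[Thm.17]{Kol21} removed $\Q$-factoriality for log terminal singularities, assuming instead that the exceptional set supports a relatively ample divisor. Lemma~\ref{nef.lem} is a variant of his argument. In (\ref{main}.3) we have only a semiample exceptional divisor, and $X$ need not be log terminal.

Burke \cite[Thm.K]{Bur} constructs, for a point of a variety of klt type, a resolution whose dual complex has a collapse with further geometric properties. He leaves open whether all resolutions have them when $X$ is not $\Q$-factorial. By (\ref{sharp}.1) they do not. By (\ref{sharp}.2), the assertion made there for $\Q$-factorial $X$ has to be read with some restriction on the resolution away from the point.

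Contractible, non-collapsible dual complexes were known for rational singularities \cite{Kol14} and for degenerations of non-rational surfaces \cite{Sou}. Our construction is unrelated to these.

\begin{say}[Notation and Conventions]\label{conv}
We work over $\C$ and use the terminology of \cite{KM,dFKX}. The \emph{strata} of $E=\sum E_i$ are the irreducible components of the intersections of the $E_i$. A stratum of codimension $r$ corresponds to an $(r-1)$-cell of $\D(E)$. An \emph{elementary collapse} removes a cell $\tau$ and a facet $\sigma$ of $\tau$ that is a proper face of no other cell. A \emph{collapse} is a sequence of these, possibly empty. A complex collapses to $\DMR(0\in X)$ if it collapses to a subcomplex in this PL homeomorphism class.

In Sections \ref{mmp.sec}--\ref{pf.sec}, $X$ is affine and $X\setminus\{0\}$ is smooth. Nefness and numerical equivalence are meant over $X$ unless another base is named.
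\end{say}

\section{Running MMP}\label{mmp.sec}

\begin{say}[One step]\label{step}
Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair, projective and birational over $X$. Assume that $\lfloor\Delta\rfloor=E=\sum E_i$ is the sum of the prime divisors lying over $0$. Let $h:Y\to Z$ be the contraction of a $(K_Y+\Delta)$-negative extremal ray $R$ over $X$. Let $h^+:Y^+\to Z$ be its flip, or the identity of $Z$ if $h$ is divisorial. We write $E_i^+$ and $E^+$ for the push-forwards to $Y^+$.

The following are \cite[Lem.16, Thm.19 and Prop.25]{dFKX}.
\begin{enumerate}
\item The strata of $E^+$ are the birational transforms of the strata of $E$ not contained in $\ex(h)$. Thus $\D(E^+)$ is a subcomplex of $\D(E)$.
\item If $(E_i\cdot R)>0$ for some $i$, then $\D(E)$ collapses to $\D(E^+)$.
\item Among the strata meeting a given fiber of $h$, at most one is minimal.
\end{enumerate}
\end{say}

A step not covered by (\ref{step}.2) can change the homotopy type. We show that it can delete a large cell only by creating a large non-divisorial part in the fiber over $0$.

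\begin{prop}\label{bad.prop}
In Paragraph \ref{step}, assume that $(E_i\cdot R)\leq0$ for every $i$ and that $\ex(h)$ contains a stratum $S$ of codimension $r$. Then
\begin{enumerate}
\item $(E_i\cdot R)<0$ for some $i$, and
\item the fiber of $Y^+\setminus E^+\to X$ over $0$ has dimension $\geq r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $J:=\{i:S\subset E_i\}$ and $I:=\{i:(E_i\cdot R)<0\}$. Then $|J|=r$, and $I\subset J$ since $\ex(h)\subset E_i$ for $i\in I$. For $j\notin I$ the contraction theorem gives a $\Q$-Cartier divisor $D_j$ on $Z$ such that $E_j=h^*D_j$ and $E_j^+=(h^+)^*D_j$. Pick a general point $s\in S$ and set $z:=h(s)$.

We claim that $\bigcap_{i\in I}E_i^+$ is disjoint from $(h^+)^{-1}(z)$. Suppose not. This fiber lies in $E_j^+$ for $j\in J\setminus I$, so it meets a component of $\bigcap_{j\in J}E_j^+$. By (\ref{step}.1), the latter is the transform of a component $S'\not\subset\ex(h)$ of $\bigcap_{j\in J}E_j$. Then $S$ and $S'$ are disjoint and both meet $h^{-1}(z)$, contradicting (\ref{step}.3). The same argument rules out $I=\emptyset$, proving (1).

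Shrink $Z$ around $z$ so that $\bigcap_{i\in I}E_i^+=\emptyset$. Choose sufficiently divisible $m_i>0$, for $i\in I$, such that $(m_iE_i\cdot R)$ is independent of $i$. After shrinking again, the $m_iE_i$ are linearly equivalent Cartier divisors, and so are the $m_iE_i^+$. They define a rational map $\psi$ to $\PP^{|I|-1}$. On $Y^+$ it is a morphism, and the preimage of the open torus is the complement of $\bigcup_{i\in I}E_i^+$. On $Y$, near $s$, it has the form $(u_iy_i^{m_i})_{i\in I}$, where the $u_i$ are units and the $y_i$ are coordinates defining the $E_i$.

Let $W$ be the component of $\bigcap_{i\in I}E_i$ containing $S$. Take a general point $s'\in W$ and a point $c$ of the open torus. There is a curve germ through $s'$, not contained in $\ex(h)$, along which $\psi$ tends to $c$. Its limit in $Y^+$ lies over $h(s')$ and is mapped to $c$ by $\psi$. This limit is not on $E_i^+$ for $i\in I$, and it is not on $E_j^+$ for $j\notin I$ since $h(s')\notin D_j$. Hence the fiber in (2) has dimension at least $\dim h(W)+|I|-1$.

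Finally, $S$ is obtained from $W$ by intersecting successively with the divisors $E_j=h^*D_j$, $j\in J\setminus I$, and taking components. Each intersection lowers the dimension of the image in $Z$. Thus $\dim h(W)\geq r-|I|$.
\end{proof}

The next argument follows the proof of \cite[Thm.2]{Kol21}.

\begin{lem}\label{nef.lem}
In Paragraph \ref{step}, assume that there is a nonzero nef divisor $L=\sum\ell_iE_i$ such that $(L\cdot R)=0$. Then $\D(E)$ collapses to $\D(E^+)$.
\end{lem}

\begin{proof}
By the negativity lemma \cite[3.39]{KM}, $-L$ is effective and its support contains the whole fiber over $0$. So every $\ell_i$ is negative. Therefore either some $(E_i\cdot R)$ is positive or all of them vanish. In the first case we use (\ref{step}.2). In the second case $\D(E^+)=\D(E)$ by (\ref{bad.prop}.1).
\end{proof}

\begin{say}[Termination]\label{term}
Let $(Y,\Delta)$ be as above. Let $C\geq0$ be such that $(Y,\Delta+C)$ is dlt and $K_Y+\Delta+C$ is nef. The $(K_Y+\Delta)$-MMP with scaling of $C$ comes with numbers $1\geq t_1\geq t_2\geq\cdots>0$ such that $K+\Delta+t_jC$ is nef on the $j$th model and trivial on the $j$th ray. We use two termination results.
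\begin{enumerate}
\item If $\Delta\sim_\Q\Delta'\geq0$ and $(Y,\Delta'+C)$ is klt, then the MMP terminates \cite[Cor.1.4.2]{BCHM}. (Every divisor is big over $X$.)
\item If $(Y,\Delta)$ has a weak lc model over $X$, then the $t_j$ do not tend to $0$. If in addition $C$ is ample, then the MMP terminates \cite[Cor.3.7, Thm.4.1]{Bir}.
\end{enumerate}
Here a \emph{weak lc model} is a pair $(Y',\Delta')$, projective and birational over $X$, with the following properties. The boundary $\Delta'$ is the transform of $\Delta$ plus the divisors contracted by $Y'\dashrightarrow Y$, the divisor $K_{Y'}+\Delta'$ is nef, and $a(D,Y,\Delta)\leq a(D,Y',\Delta')$ for every prime divisor $D$ on $Y$.

A projective dlt modification of $X$ exists by \cite{OX}. It is an isomorphism over the smooth variety $X\setminus\{0\}$, by the negativity lemma and purity. It is a weak lc model of $(Y,E)$: the divisors over $0$ have discrepancy $\geq-1$ on it, and the other exceptional divisors of $Y\to X$ have positive discrepancy. For the same reasons, a minimal model of $(Y,E)$ is an isomorphism over $X\setminus\{0\}$, hence a dlt modification. Its boundary is empty exactly when $X$ is klt.
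\end{say}

\section{Proof of the collapsing theorem}\label{pf.sec}

We may replace $Y$ by a small, projective, $\Q$-factorial modification without changing $\D(E)$; see \cite[Defn.26]{dFKX}. Afterwards $E$ is still the sum of the divisors over $0$.

\begin{say}[Proof of (\ref{main}.1--2)]
Run the $(K_Y+E)$-MMP over $X$ with scaling of an ample divisor. By Paragraph \ref{term} it ends with a dlt modification. Let $M\subset\D(E)$ be its dual complex.

On every model $Y^+$ of this MMP, the fiber of $Y^+\setminus E^+\to X$ over $0$ contains no divisor, so it has dimension $\leq n-2$. If $p$ is an isomorphism over $X\setminus\{0\}$, then $Y^+\setminus E^+\to X$ contracts no divisor, so the dimension is $\leq\delta(0\in X)$. By (\ref{step}.2) and Proposition~\ref{bad.prop}, each step either is a collapse or deletes only cells of dimension $\leq d$.

Now perform, in their original order, only those elementary collapses $(\sigma,\tau)$ for which $\dim\tau>d$. This is possible, since the cells left behind have dimension $\leq d\leq\dim\sigma$ and so do not have $\sigma$ as a proper face. Thus $\D(E)$ collapses to a complex $N\supset M$ whose cells outside $M$ have dimension $\leq d$. If $X$ is klt then $M=\emptyset$, and we replace it by a vertex of $N$. This proves (\ref{main}.1).

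By \cite[Thm.1.2]{dFKX}, $M$ and $N$ have the same homotopy type. They are connected since $E$ is. If $d\leq1$ then $N/M$ is a connected graph of Euler characteristic $1$, that is, a tree. Removing its leaves other than $M/M$ one at a time collapses $N$ to $M$. \qed
\end{say}

\begin{say}[Proof of (\ref{main}.3)]
Write $\fa\cdot\OO_Y=\OO_Y(-A)$, so that $\supp A=E$.

{\it Step 1. MMP over the blow-up.} Let $X_1$ be the normalized blow-up of $\fa$. Then $p$ factors through $X_1$, and $-A$ is the pull-back of an ample divisor on $X_1$. The pair $(Y,E-\eta A)$ is klt for $0<\eta\ll1$. So by \cite{BCHM} a $(K_Y+E)$-MMP over $X_1$ ends with a model on which $K+E$ is semiample over $X_1$. Each step is a collapse, by Lemma~\ref{nef.lem} with $L=-A$.

Replace $Y$ by this model. Now $K_Y$ is nef over $X\setminus\{0\}$, hence $p$ is an isomorphism there. If $X$ is $\Q$-factorial, we are done by (\ref{main}.2). In general write
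$$
K_Y+E\sim_\Q p^*K_X+\textstyle\sum a_iE_i,\qquad A=\sum\alpha_iE_i.
$$
The numbers $a_i$ and $\alpha_i>0$ depend only on the valuation of $E_i$.

{\it Step 2. MMP with scaling of $\fa$.} Fix a rational $c>0$ such that $K_Y+E-cA$ is nef, and an integer $r>c$. Let $f_1,\dots,f_r$ be general linear combinations of generators of $\fa$ and set
$$
C:=\tfrac cr\textstyle\sum_j\bigl(\operatorname{div}(p^*f_j)-A\bigr)\sim_\Q-cA.
$$
Since $|-A|$ is free, $(Y,E+C)$ is dlt and $\lfloor E+C\rfloor=E$.

Run the $(K_Y+E)$-MMP over $X$ with scaling of $C$. By (\ref{term}.2), the $t_j$ are all larger than some rational $t>0$. So this is also an MMP with scaling for the boundary $E+tC\sim_\Q(E-\eta cA)+(t-\eta)C$, and it terminates by (\ref{term}.1). At the $j$th step the divisor
$$
L_j:=\textstyle\sum_i(a_i-t_jc\,\alpha_i)E_i\equiv K+E+t_jC
$$
is nef and trivial on the ray. By Lemma~\ref{nef.lem}, the step is a collapse if $L_j\neq0$.

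If $X$ is not klt, then on each model some $a_i$ is $\leq0$. Hence $L_j\neq0$ for all $j$, and $\D(E)$ collapses to $\DMR(0\in X)$.

{\it Step 3. Breaking the tie.} Assume that $X$ is klt. Then the MMP contracts all of $E$, so there is a first index $j$ such that $L_j=0$. Let $(Y^*,E^*)$ be the $j$th model; $\D(E)$ collapses to $\D(E^*)$. Set $\Theta:=t_jC$ and $\lambda:=t_jc$.

The earlier scaling numbers are larger than $t_j$, since $t_{j-1}=t_j$ would give $L_{j-1}=0$. So the earlier steps are $(K+E+\Theta)$-negative and $(Y^*,E^*+\Theta)$ is dlt. It is crepant over $(X,p_*\Theta)$, which is therefore lc. Crepant birational dlt pairs have PL homeomorphic dual complexes \cite[Prop.11]{dFKX}. It is thus enough to find one crepant dlt model of $(X,p_*\Theta)$ whose dual complex is collapsible.

Take a log resolution $Y'\to X$ of $\fa$ obtained by blow-ups over $0$, with exceptional divisor $E'$. We may assume that the $f_j$ were chosen general for $Y'$ as well. There is an effective $\Q$-divisor $A'=\sum\alpha'_iE'_i$ such that $-A'$ and $K_{Y'}+E'+\Theta-A'$ are ample. After a perturbation, the ratios $\alpha'_i/\alpha_i$ are pairwise distinct. Choose a general $H\sim_\Q-A'$ with small coefficients.

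The $(K_{Y'}+E'+\Theta)$-MMP with scaling of $H$ terminates by (\ref{term}.2), since $Y^*$ is a weak lc model. As $(X,p_*\Theta)$ is lc, the negativity lemma shows that the result $(Y'',E''+\Theta)$ is crepant over it. For $0<\epsilon\ll1$ the pair $(Y'',E''+\Theta+\epsilon H)$ is dlt with nef log canonical divisor.

Run the $(K_{Y''}+E''+\epsilon H)$-MMP with scaling of $\Theta$. It terminates by (\ref{term}.1), because $E''+\epsilon H\sim_\Q(E''-\eta A')+(\epsilon-\eta)H$. On each of its models
$$
K+E''+\epsilon H+s\Theta\equiv\textstyle\sum_i\bigl((1-s)\lambda\alpha_i-\epsilon\alpha_i'\bigr)E''_i.
$$
For $s=0$ all the coefficients are positive, so the components are all contracted, one at a time. For any $s$, at most one coefficient vanishes. By Lemma~\ref{nef.lem}, every step is a collapse until a single component is left. Hence $\D(E'')$ is collapsible. \qed
\end{say}

\section{Dual complexes that do not collapse}

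The obstruction to collapsing will be the following. It uses some of the maximal cells and only homological information about the rest.

\begin{lem}\label{top.lem}
Let $D$ be a finite, regular cell complex and $T$ a nonempty set of maximal cells of dimension $m$. Assume that there is an integral $m$-chain $c$, involving no cell of $T$, such that
\begin{enumerate}
\item every cell occurring in $\partial c$ is a facet of a cell of $T$, and
\item every $(m-1)$-cell that is a facet of exactly one cell of $T$ occurs in $\partial c$.
\end{enumerate}
Then no subdivision of $D$ collapses to a complex of dimension $<m$.
\end{lem}

\begin{proof}
The assumptions pass to subdivisions. We check that they also survive an elementary collapse $(\sigma,\tau)$, with the same $T$ and the same $\partial c$.

Since $\sigma$ is not maximal, $\sigma\notin T$. If $\tau\in T$, then $\sigma$ occurs in $\partial c$ by (2). So $\sigma$ is also a facet of a cell outside $T$, which is impossible. Thus $T$ is untouched.

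If $\dim\tau=m$, then $\sigma$ does not occur in $\partial c$ by (1), hence $\tau$ does not occur in $c$. If $\dim\tau=m+1$, we subtract a multiple of $\partial\tau$ from $c$ to eliminate $\sigma$. This introduces no cell of $T$, since those are maximal. In the other cases $c$ is unaffected.
\end{proof}

We also need a form of embedded resolution that preserves a given open set. Call a smooth subvariety $Q$ \emph{transversal} to a divisor $F$ if, at every point of $Q$, the equations of the components of $F$ through the point restrict to part of a coordinate system on $Q$.

\begin{lem}\label{res.lem}
Let $V_1$ be a quasi-projective variety, $F$ the support of an effective Cartier divisor and $Q\not\subset F$ an irreducible, closed subvariety. Let $U^*\supset V_1\setminus F$ be an open set on which $V_1$ and $Q$ are smooth, $F$ is snc and $Q$ is transversal to $F$.

Then there is a projective, birational morphism $Y_1\to V_1$, an isomorphism over $U^*$, such that these properties hold everywhere on $Y_1$ for the preimage of $F$ and the birational transform of $Q$.
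\end{lem}

\begin{proof}
Besides Hironaka's theorems we use the following fact \cite{Sza}, \cite[Thm.1.4]{BDMV}. The total transform of a reduced divisor on a smooth variety can be made snc by blowing up smooth centers, without changing its snc locus. All centers below are disjoint from $U^*$, and we keep the letters $F,Q$ for the transforms.

First resolve $V_1$, and then $Q$ by smooth blow-ups. Next make $B:=F\cap Q$ an snc divisor on $Q$, performing the same blow-ups on the ambient variety. Call a component of $B$ \emph{old} if it meets $U^*$, and \emph{new} otherwise. An old component lies on exactly one component of $F$, which cuts it out with multiplicity $1$. Two old components on the same component of $F$ do not meet in $U^*$. Blowing up their intersection, we may assume that they are disjoint.

At a point of $B$ choose coordinates such that $Q=(y_1=\dots=y_k=0)$, the new components are given by $b_j=0$ and the old ones by $z_i=0$. Every component of $F$ through the point has an equation
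$$
h\equiv(\text{unit})\cdot b^{e}\quad\text{or}\quad h\equiv(\text{unit})\cdot b^{e}z_i\quad\bmod(y_1,\dots,y_k),
$$
where $b^e$ is a monomial. Each $z_i$ occurs in exactly one of these equations.

As in N\'eron's smoothening process, blow up every new component $N$ times, where $N$ exceeds all the exponents. This does not change $Q$, and near $Q$ it is the substitution $y_l=(\prod b_j)^Ny_l'$. Then $h=b^eh'$, where $h'|_Q$ is a unit or a unit times $z_i$. So $F$ is now snc near $Q$, and $Q$ is transversal to it. Finally make $F$ snc everywhere without changing its snc locus.
\end{proof}

\begin{say}[A birational map that reverses a corner]\label{model}
Let $m,k\geq2$ and $n=m+k$. Define $\varphi:\A^n\to\A^n$, from coordinates $(\xi_1,\dots,\xi_m,\gamma_1,\dots,\gamma_k)$ to coordinates $(x_1,\dots,x_m,w_1,\dots,w_k)$, by
\begin{align*}
x_1&=\gamma_1\xi_1, & w_1&=s\,\xi_1\xi_2\,(\xi_1\xi_2^2-\gamma_1\gamma_2),\\
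x_2&=\gamma_2\xi_2, & w_2&=s\,\xi_1^2\xi_2\,(\xi_1\xi_2^4-\gamma_1^2\gamma_2),\\
x_i&=\xi_i\quad(i\geq3), & w_j&=s\,\xi_1\xi_2\,\gamma_j\quad(j\geq3),
\end{align*}
where $s:=\xi_3\cdots\xi_m=x_3\cdots x_m$. (If $m=2$ then $s=1$.) We need three properties.

(1) We have
$$
w_1+sx_1x_2=s\,\xi_1^2\xi_2^3,\qquad w_2+sx_1^2x_2=s\,\xi_1^3\xi_2^5,
$$
and $2\cdot5-3\cdot3=1$. So $\varphi$ maps $(\xi_1\cdots\xi_m\neq0)$ isomorphically onto $(f\neq0)$, where
$$
f:=s\,(w_1+sx_1x_2)(w_2+sx_1^2x_2),\qquad \varphi^*f=s^3\xi_1^5\xi_2^8.
$$

(2) For nonempty $J\subset\{1,\dots,m\}$, the subspace $(\xi_i=0:i\in J)$ dominates $(w=0,\ x_i=0:i\in J)$. The extension of function fields is purely transcendental.

(3) The birational transform of $(w=0)$ is
$$
\gamma_1=\xi_2^2,\qquad\gamma_2=\xi_1,\qquad\gamma_j=0\quad(j\geq3).
$$
The $\xi_i$ are coordinates on it, and there $\varphi$ is the monomial map
$$
x_1=\xi_1\xi_2^2,\qquad x_2=\xi_1\xi_2,\qquad x_i=\xi_i\quad(i\geq3).
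$$
Its exponent matrix has determinant $-1$.

Thus the corner $(\xi=0)$ has the orientation of the corner $(x=0)$ when viewed in the ambient space, and the opposite orientation when viewed on the transform of $(w=0)$. This sign is what prevents a collapse.
\end{say}

\begin{say}[Proof of Theorem \ref{smooth}]
We insert the above map at two points of $P$.

{\it Step 1. An affine chart.} Pick distinct points $p_+,p_-\in P$ and an affine open set $V^\circ$ containing them on which the ideal of $P$ is generated by $w_1,\dots,w_k$. Let $x_1,\dots,x_m$ be general polynomials of large degree vanishing at $p_\pm$. For $J\subset\{1,\dots,m\}$ set
$$
C_J:=P\cap V^\circ\cap(x_i=0:i\in J).
$$
By Bertini's theorem, $C_J$ is irreducible if $|J|<m$. After shrinking $V^\circ$, the map $(x,w):V^\circ\to\A^n$ is \'etale and its fiber over the origin is $\{p_+,p_-\}$. Let $C\subset P$ be the closure of $C_{\{1\}}\cup\dots\cup C_{\{m\}}$.

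Let $U\to V^\circ$ be the base change of $\varphi$. Then $U$ is affine and \'etale over the source of $\varphi$. Set $U_J:=U\cap(\xi_i=0:i\in J)$. By (\ref{model}.1), $U$ is irreducible and birational to $V$. If $0<|J|<m$, then the generic fiber of the \'etale map $U_J\to(\xi_i=0:i\in J)$ is the spectrum of a field, by (\ref{model}.2) and the irreducibility of $C_J$. So $U_J$ is irreducible. For $|J|=m$ it has two components, one over each of $p_\pm$.

{\it Step 2. The resolution.} By (\ref{model}.1) we can write
$$
\OO(U)=\OO(V^\circ)[f_1/f^e,\dots,f_r/f^e],\qquad f_i\in\OO(V^\circ),\ e\geq 1.
$$
The ideal $I_C$ of $C$ vanishes on the divisor $(\xi_1\cdots\xi_m=0)\subset U$. Thus $I_C^N\subset f^e\OO(U)$ for $N\gg0$. The ideal $(f^e,f_1,\dots,f_r)+I_C^N$ has zero set $C\cap V^\circ$, and $U$ is the chart of its blow-up where $f^e$ is a generator. Extend it to an ideal sheaf on $V$ with zero set $C$, and let $V_1\supset U$ be the blow-up.

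Apply Lemma~\ref{res.lem} to $V_1$, with $F$ the preimage of $C$, with $Q$ the birational transform of $P$, and with $U^*=U\cup(V_1\setminus F)$. Its assumptions hold by (\ref{model}.3). We get a smooth variety $Y_1\supset U$, projective over $V$ and isomorphic to it over $V\setminus C$. The preimage of $P$ is $F\cup Q$, where $F$ is snc and $Q$ is smooth and transversal to $F$.

Let $Y$ be the blow-up of $Y_1$ along $Q$. Then (\ref{smooth}.1--2) hold. The homotopy type of the dual complex does not depend on the resolution of $(P\subset V)$; see \cite{Thu,ABW,Pay} and \cite[Defn.14]{dFKX}. Comparing $Y$ with the blow-up of $P$, we see that $\D(E)$ is contractible.

Set $G:=\D(F\cap Q)$, so that $\dim G\leq m-1$. The inclusions of strata define a map $g:G\to\D(F)$ that sends each cell isomorphically onto a cell. The strata of $E$ are the transforms of the strata of $F$, together with the preimages of $Q$ and of the strata of $F\cap Q$. Therefore $\D(E)$ is the mapping cone of $g$. It follows that $g$ is an isomorphism on homology, and that the cone over an $(m-1)$-cell of $G$ is a maximal cell of $\D(E)$.

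{\it Step 3. Two cycles.} Let $\sigma_\pm$ be the $(m-1)$-cells of $\D(F)$ given by the components of $U\cap(\xi=0)$. Let $e_\pm$ be the cells of $G$ given by the two points of $Q\cap U\cap(\xi=0)$. Orient all four by the order $\xi_1,\dots,\xi_m$; then $g(e_\pm)=\sigma_\pm$.

By Step 1, $\sigma_+$ and $\sigma_-$ have the same proper faces. So $\beta:=\sigma_+-\sigma_-$ is a cycle. There is an $(m-1)$-cycle $\Pi$ on $G$ such that $g(\Pi)$ is homologous to $\beta$. We claim that
\begin{equation*}
\text{$e_+$ has coefficient $-1$ in $\Pi$, and $e_-$ has coefficient $+1$.}\tag{$*$}
\end{equation*}

{\it Step 4. Proof of $(*)$.} Regard a point of $\D(F)$ as the monomial valuation along the corresponding stratum whose weights are its barycentric coordinates. In the same way, points of $G$ are valuations of the function field of $P$. All their centers on $V$ are contained in $C$.

Let $\Sigma$ be the $(m-1)$-sphere obtained from the simplex $\{(t_1{:}\cdots{:}t_m):t_i\geq0\}$ by contracting its boundary to a base point. For $\nu$ in $G$ or in $\D(F)$ set
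$$
\rho(\nu):=\bigl(\nu(x_1){:}\cdots{:}\nu(x_m)\bigr)\in\Sigma
$$
if the center of $\nu$ is $p_+$. Otherwise let $\rho(\nu)$ be the base point.

We check continuity on each closed cell. If its stratum does not lie over $p_+$, then $\rho$ is constant on it. If it does, then the $\nu(x_i)$ are continuous, non-negative and not all $0$ on the cell. They are all positive exactly when the center is $p_+$. So we obtain continuous maps $\rho_G:G\to\Sigma$ and $\rho_F:\D(F)\to\Sigma$.

For $\nu\in G$, the center of $g(\nu)$ contains the center of $\nu$. Hence, on a closed cell of $G$ whose stratum lies over $p_+$, the equality $\nu(x_i)=0$ implies $g(\nu)(x_i)=0$. On these cells consider
$$
\bigl((1-t)\,\nu(x_i)+t\,g(\nu)(x_i)\bigr)_{i=1,\dots,m}\in\Sigma,\qquad0\leq t\leq1.
$$
This is the base point whenever the center of $\nu$ is not $p_+$. Extended by the base point on the other cells, it is a homotopy from $\rho_G$ to $\rho_F\circ g$. Thus $\rho_G(\Pi)$ and $\rho_F(\beta)$ have the same degree.

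The functions $\gamma_1,\gamma_2$ are units at the generic point of the stratum of $\sigma_+$. So $\nu(x_i)=\nu(\xi_i)$ on $\sigma_+$, while $\sigma_-$ goes to the base point. Hence $\rho_F(\beta)$ has degree $1$.

On $e_+$ the map $\rho_G$ is induced by the exponent matrix of (\ref{model}.3), so it reverses orientation. Take an interior point $\nu\in e_+$ such that the $\nu(x_i)$ are linearly independent over $\Q$. The $x_i$ are regular parameters of $P$ at $p_+$, and distinct monomials in them have distinct values. So $\nu$ is the only valuation centered at $p_+$ with these values. Thus $\nu$ is the only preimage of $\rho_G(\nu)$ in $G$, and the degree of $\rho_G(\Pi)$ is the negative of the coefficient of $e_+$.

This proves the first half of $(*)$. For the second half use $p_-$ instead, for which $\beta$ has degree $-1$.

{\it Step 5. Conclusion.} Set $\zeta:=\Pi-e_++e_-$. By $(*)$, the cells $e_\pm$ have coefficients $\mp2$ in $\zeta$. So $\zeta$ and $\Pi$ have the same, nonempty, support. Moreover
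$$
g(\zeta)=g(\Pi)-\beta=\partial c
$$
for some $m$-chain $c$ on $\D(F)$.

Let $T$ be the set of cones over the cells occurring in $\Pi$. These are maximal $m$-cells of $\D(E)$, and they do not occur in $c$. Condition (\ref{top.lem}.1) holds since $g(e)$ is the base of the cone over $e$.

Since $\Pi$ is a cycle, a facet of a cell of $T$ that contains the cone point lies in at least two cells of $T$. Any other facet is a base $g(e)$. If it lies in only one cell of $T$, then its coefficient in $g(\zeta)$ is, up to sign, the coefficient of $e$ in $\zeta$, which is nonzero. This is (\ref{top.lem}.2), and Lemma~\ref{top.lem} gives (\ref{smooth}.3). \qed
\end{say}

\begin{say}[Proof of Theorem \ref{sharp}]
Set $m:=n-2\geq2$.

For (1), let $V$ be the total space of $\OO(-1)\oplus\OO(-m)$ over $\PP^m$, with zero section $P$. Then $V$ is a smooth toric variety and $K_V\sim0$. The morphism $V\to X:=\operatorname{Spec}H^0(V,\OO_V)$ is projective. It contracts $P$ to a point $0$ and is an isomorphism elsewhere. Since it is a small, crepant resolution, the isolated toric singularity $(0\in X)$ is Gorenstein and terminal.

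For (2), let $V$ be the blow-up of $X=\C^n$ along a line through $0$, and let $P\cong\PP^m$ be the fiber over $0$.

In both cases $X$ is klt, so $\DMR(0\in X)$ is a point. Apply Theorem~\ref{smooth} to $P\subset V$ and let $p$ be the composite $Y\to V\to X$. \qed
\end{say}

\end{document}
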